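\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{consequence}[definition]{Consequence}

\newcommand\F{{\mathcal F}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\ol{\overline}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\nnorm[1]{{\vert\mkern-2mu\vert\mkern-2mu\vert}{#1}{\vert\mkern-2mu\vert\mkern-2mu\vert}}

\title[Norm and entropy bounds for quantum spin]{A short proof of the sharp
norm and Wehrl entropy bounds for quantum spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Bodmann's norm bound for a single quantum spin
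[Commun.\ Math.\ Phys.\ {\bf 250} (2004), 287] and of the resulting lower
bound for the Wehrl entropy. It applies to all exponents $0<p<q$, identifies
the cases of equality, and yields the sharp entropy bound conjectured by Lieb.
These statements are known; the contribution is their proof. As in recent work
of Zhang, we examine the second variation at an optimizer. Here the variation
is an affine substitution in a polynomial, so that only an explicit smooth
weight has to be differentiated. The one inequality taken from the literature
is that the circular means of $\abs{P}^p$, for a polynomial $P$, do not
decrease with the radius.
\end{abstract}

\maketitle

\section{Introduction}

A quantum state cannot be localized at a point of phase space. Wehrl
\cite{Weh79} measured its spread by the entropy of the density that it defines
through coherent states, and he expected the coherent states themselves to have
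the least entropy. Lieb \cite{Lie78} confirmed this for Glauber coherent states
and posed the same question for a spin $j$, where the phase space is a sphere.
Schupp \cite{Sch99} answered it for $j=1$ and $j=3/2$.

Bodmann \cite{Bod04} obtained an entropy bound for every $j$ that becomes sharp
as $j\to\infty$. He derived it from his main result, a sharp comparison between
the $p$-norm and the $q$-norm of a spin wave function for $p>1/j$ and
$q-p\in\frac1j\N$. The proof combines an identity in the style of Carlen
\cite{Car91} with the Sobolev inequality, symmetric rearrangement, elliptic
regularity, and a uniqueness theorem for a nonlinear differential equation.

Three other methods have since been found. Lieb and Solovej \cite{LS14} settled
Lieb's conjecture by a majorization theorem for quantum channels and a
semiclassical limit. Frank \cite{Fra23} and, independently, Kulikov, Nicola,
Ortega-Cerd\`a and Tilli \cite{KNOT22} removed the restrictions on Bodmann's
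exponents and determined the optimizers. Following \cite{NT22,Kul22}, they
control the distribution function of the density with the coarea formula and
the isoperimetric inequality on the sphere. Most recently, Zhang \cite{Zha26}
proved the entropy bound for all compact connected semisimple groups, together
with the comparison of each $q$-norm with the $2$-norm. He sums the second
variations at an optimizer over the generators of the group, a strategy that he
relates to work of Frank and Lieb \cite{FL12}. The sum is evaluated with two
Casimir identities and an auxiliary unitary variation, and the zeros of the
wave function need separate estimates for $q<2$ and for the logarithm.

Zhang's argument is the closest to ours, and the strategy of summing second
variations is due to the works just named. The simplification made here is that
\textit{a change of variables moves the whole variation from the wave function
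to the weight, for all exponents at once}. The sum of the second variations is
then the Laplacian of $y\mapsto(1+y\cdot x)^{-pj-2}$ at the origin of $\R^3$,
which is the same for every unit vector $x$. The wave function is never
differentiated, so its zeros do not matter, and no Lie algebra identities are
needed. Nor does the exponent $2$ play a special role. This is what allows us
to reach all the pairs $p,q$ in Bodmann's theorem without rearrangement or
isoperimetry.

Section~\ref{sec:def} sets up the notation, and Section~\ref{sec:con} describes
the bounds to be proved. Section~\ref{sec:res} contains the two theorems, their
proofs, and the two lemmas on which they rest. Section~\ref{sec:conc} comments
on the origin and the limits of the method.

\section{Basic definitions}\label{sec:def}

Throughout, $j\in\{\frac12,1,\frac32,\dots\}$ is fixed. We work in the function
space used in \cite{Bod04}.

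\begin{definition}
The space $\F_j$ consists of the functions
\begin{equation}
  f(z)=\frac{P(z)}{(1+\abs z^2)^j}\,,\qquad z\in\C\,,
\end{equation}
where $P$ is a complex polynomial of degree at most $2j$. We call $P$ the
polynomial of $f$. A non-zero $f$ is \emph{coherent} if $P(z)=(c+dz)^{2j}$ for
some $c,d\in\C$. Integrals over $\C$ are taken with respect to the probability
measure
\begin{equation}
  d\mu(z)=\frac{d^2z}{\pi(1+\abs z^2)^2}\,.
\end{equation}
\end{definition}

\begin{remarks}
Every $f\in\F_j$ is bounded. The coherent vectors are the non-zero multiples of
the reproducing kernels $K(\cdot,w)$, $w\in\C\cup\{\infty\}$, of \cite{Bod04}.

Stereographic projection assigns to $z$ the unit vector
\begin{equation}
  x=x(z)=\frac{(2\operatorname{Re}z,\;2\operatorname{Im}z,\;1-\abs z^2)}
              {1+\abs z^2}\in\R^3
\end{equation}
and carries $\mu$ to the normalized area on the sphere. In the coordinates
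$u=(1+\abs z^2)^{-1}$ and $\theta=\arg z$,
\begin{equation}\label{eq:polar}
  d\mu=\frac{du\,d\theta}{2\pi}\,,\qquad x_3=2u-1\,,\qquad
  \abs f=u^j\abs P\,.
\end{equation}

The rotations of the sphere correspond to the maps
$R(z)=(\alpha z-\ol\beta)/(\beta z+\ol\alpha)$ with
$\abs\alpha^2+\abs\beta^2=1$. To \emph{rotate} $f$ means to replace its
polynomial by $(\beta z+\ol\alpha)^{2j}P(R(z))$. Since
$\abs{\alpha z-\ol\beta}^2+\abs{\beta z+\ol\alpha}^2=1+\abs z^2$, this replaces
$\abs f$ by $\abs f\circ R$. A non-zero vector is coherent exactly when it is
obtained by rotating one whose polynomial is constant.
\end{remarks}

\section{Norm and entropy bounds}\label{sec:con}

The concentration of $f$ can be measured by its norms or by its entropy.

\begin{definition}
For $p>0$ and $f\in\F_j$, the normalized $p$-norm (a quasi-norm if $p<1$) is
\begin{equation}
  \nnorm f_p=\Bigl((pj+1)\int\abs f^p\,d\mu\Bigr)^{1/p}.
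\end{equation}
If $\nnorm f_2=1$, the Wehrl entropy of $f$ is
\begin{equation}
  S_j(\abs f^2)=-(2j+1)\int\abs f^2\ln\abs f^2\,d\mu\,.
\end{equation}
\end{definition}

\begin{remarks}
Both quantities are invariant under rotations. For $P=1$, formula
\eqref{eq:polar} gives $\int\abs f^p\,d\mu=\int_0^1u^{pj}\,du=1/(pj+1)$. Hence
$\nnorm f_p$ is independent of $p$ when $f$ is coherent.

Bodmann conjectured that $\nnorm f_p$ is strictly decreasing in $p\ge1$ for all
other non-zero $f$ \cite[Conjecture~3.5]{Bod04}. His Theorem~4.1 states that
\begin{equation}\label{eq:bod1}
  \nnorm f_{p+n/j}\le\nnorm f_p\qquad\text{for } p>1/j,\ n\in\N\,,
\end{equation}
with equality for coherent $f$, and his Theorem~4.3 states that
\begin{equation}\label{eq:bod2}
  S_j(\abs f^2)\ge2j\ln\Bigl(1+\frac1{2j+1}\Bigr)
  \qquad\text{if }\nnorm f_2=1\,.
\end{equation}
Lieb's conjecture has the larger constant $2j/(2j+1)$ on the right.
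\end{remarks}

\section{Results}\label{sec:res}

We prove the bounds in their conjectured form, since restricting the exponents
would not shorten the argument.

\begin{theorem}\label{thm:1}
If $0<p<q<\infty$ and $f\in\F_j\setminus\{0\}$, then
\begin{equation}
  \nnorm f_q\le\nnorm f_p\,,
\end{equation}
with equality if and only if $f$ is coherent. In particular, \eqref{eq:bod1}
holds and is sharp.
\end{theorem}

\begin{consequence}
If $\nnorm f_2=1$, then the R\'enyi--Wehrl type entropy
$\frac2{2-q}\ln\nnorm f_q^q$ is non-negative for every positive $q\ne2$, and it
vanishes only for coherent $f$.
\end{consequence}

\begin{theorem}\label{thm:2}
If $f\in\F_j$ and $\nnorm f_2=1$, then
\begin{equation}\label{eq:lieb}
  S_j(\abs f^2)\ge\frac{2j}{2j+1}\,,
\end{equation}
with equality for coherent $f$. In particular, \eqref{eq:bod2} holds.
\end{theorem}

\subsection{Proof of Theorem~\protect\ref{thm:1}}

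The proof turns on a rescaled center of mass of $\abs f^p$, the vector
\begin{equation}\label{eq:m}
  m_p=\frac{pj+2}{pj}\,\frac{\int x\,\abs f^p\,d\mu}{\int\abs f^p\,d\mu}
  \in\R^3 .
\end{equation}

\begin{proof}
The quotient $\nnorm f_q/\nnorm f_p$ is continuous and scale invariant on
$\F_j\setminus\{0\}$, and $\F_j$ has finite dimension. The quotient therefore
attains its maximum. It equals one at coherent vectors, so it suffices to show
that every maximizer $f$ is coherent.

Lemma~\ref{lem:var} below embeds $f$ in a family of non-zero vectors
$f_y\in\F_j$, indexed by $y\in\R^3$ with $\abs y<1$, such that $f_0=f$ and the
functions
\begin{equation}\label{eq:L}
  L_p(y)=\frac1j\ln\frac{\nnorm{f_y}_p}{\nnorm f_p}
\end{equation}
are smooth and satisfy, for every $p>0$,
\begin{equation}\label{eq:key}
  \nabla L_p(0)=-m_p\,,\qquad \Delta L_p(0)=5+pj\,(1-\abs{m_p}^2)\,.
\end{equation}
Since $f$ is a maximizer, $L_q-L_p$ has a maximum at $y=0$. Its gradient
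vanishes there, so $m_q=m_p$. Its Laplacian is non-positive there, so
\begin{equation}
  (q-p)\,j\,(1-\abs{m_p}^2)\le0\,.
\end{equation}
Thus $\abs{m_p}\ge1$, and $f$ is coherent by Lemma~\ref{lem:center}.
\end{proof}

\subsection{Proof of Theorem~\protect\ref{thm:2}}

This is the usual differentiation with respect to the exponent \cite{Lie78}.

\begin{proof}
The function $\abs f^p\ln\abs f$ is bounded uniformly for $p$ near $2$, so we
may differentiate under the integral sign. With $\nnorm f_2=1$ this gives
\begin{equation}\label{eq:deriv}
  \frac{d}{dp}\Big|_{p=2}\ln\nnorm f_p
  =\frac14\Bigl(\frac{2j}{2j+1}-S_j(\abs f^2)\Bigr).
\end{equation}
By Theorem~\ref{thm:1}, the left side is non-positive, and it is zero for
coherent $f$. This proves \eqref{eq:lieb}, and \eqref{eq:bod2} follows from
$\ln(1+t)\le t$.
\end{proof}

\subsection{Ingredients of the proof of Theorem~\protect\ref{thm:1}}

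In both lemmas, $f$ is any non-zero vector in $\F_j$ with polynomial $P$, the
exponent $p>0$ is arbitrary, and $s=pj$.

\begin{lemma}[Affine substitution]\label{lem:var}
For $y\in\R^3$ with $\abs y<1$, put
\[
  a=1-y_3\,,\qquad w=-\frac{y_1+iy_2}{a}\,,\qquad
  t=\frac{\sqrt{1-\abs y^2}}{a}\,,
\]
and let $f_y\in\F_j\setminus\{0\}$ have the polynomial $(at^2)^{-j}P(w+tz)$.
Then $f_0=f$ and
\begin{equation}\label{eq:subst}
  \int\abs{f_y}^p\,d\mu
  =(1-\abs y^2)\int\frac{\abs f^p}{(1+y\cdot x)^{s+2}}\,d\mu\,.
\end{equation}
The function $L_p$ in \eqref{eq:L} is smooth and satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}
At $y=0$ we have $a=t=1$ and $w=0$, so $f_0=f$. Completing the square shows
that
\[
  (1+\abs z^2)\,(1+y\cdot x(z))=a\,(t^2+\abs{z-w}^2)\,.
\]
Taking $w+tz$ as the new variable of integration, we obtain
\[
  \int\abs{f_y}^p\,d\mu
  =\frac{t^{2s+2}}{(at^2)^s}\int_\C
     \frac{\abs{P(z)}^p}{(t^2+\abs{z-w}^2)^{s+2}}\,\frac{d^2z}{\pi}
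  =a^2t^2\int\frac{\abs f^p}{(1+y\cdot x)^{s+2}}\,d\mu\,,
\]
which is \eqref{eq:subst}.

Let $W(y)$ be the right side of \eqref{eq:subst} divided by
$\int\abs f^p\,d\mu$, so that $L_p=\frac1s\ln W$ and $W(0)=1$. The dependence
on $y$ is through a smooth weight, which we differentiate under the integral
sign. Using \eqref{eq:m} and $\abs x=1$, we find
\[
  \nabla W(0)=-s\,m_p\,,\qquad \Delta W(0)=(s+2)(s+3)-6=s(s+5)\,.
\]
Now \eqref{eq:key} follows from $s\nabla L_p(0)=\nabla W(0)$ and
$s\Delta L_p(0)=\Delta W(0)-\abs{\nabla W(0)}^2$.
\end{proof}

For the second lemma we recall a classical fact, due to Hardy
\cite[Theorem~1.5]{Dur70}: if $P$ is holomorphic and $p>0$, then the mean of
$\abs P^p$ over the circle $\abs z=r$ is a non-decreasing function of $r$. It
holds because $\abs P^p$ is subharmonic.

\begin{lemma}[Center of mass]\label{lem:center}
If $f$ is not coherent, then $\abs{m_p}<1$.
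\end{lemma}

\begin{proof}
Rotating $f$ rotates $m_p$, so we may assume that $m_p=(0,0,\abs{m_p})$. The
polynomial $P$ is not constant, because $f$ is not coherent. Let $h(u)$ be the
mean of $\abs P^p$ over the circle $(1+\abs z^2)^{-1}=u$. Then $h$ is
non-increasing on $(0,1)$, and $h(u)\to\infty$ as $u\to0$. Put
$u_0=(s+1)/(s+2)$, so that $\int_0^1(u_0-u)\,u^s\,du=0$. By \eqref{eq:polar}
and \eqref{eq:m},
\begin{align*}
  \frac{s\,(1-\abs{m_p})}{2(s+2)}\int\abs f^p\,d\mu
  &=\int_0^1(u_0-u)\,h(u)\,u^s\,du\\
  &=\int_0^1(u_0-u)\bigl(h(u)-h(u_0)\bigr)\,u^s\,du\,.
\end{align*}
The last integrand is non-negative, and it is positive for small $u$.
\end{proof}

This completes the proofs of both theorems.

\begin{remark}
The same two lemmas show that only coherent vectors give equality in
\eqref{eq:lieb}. By \eqref{eq:subst}, $L_p(y)$ is jointly smooth in $p$ and
$y$, since $\abs f^p(\ln\abs f)^k$ is bounded for each $k$, locally uniformly
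in $p>0$. If equality holds for $f$, then \eqref{eq:deriv} and
Theorem~\ref{thm:1} show that $\partial_pL_p(y)|_{p=2}$ is non-positive and
vanishes at $y=0$. Differentiating \eqref{eq:key} at $p=2$ then gives first
$\partial_pm_p|_{p=2}=0$ and next $j(1-\abs{m_2}^2)\le0$. Hence $f$ is
coherent.
\end{remark}

\section{Conclusion}\label{sec:conc}

Each ingredient has a familiar counterpart. Up to a power of $1-\abs y^2$, the
right side of \eqref{eq:subst} is a Poisson transform of $\abs f^p$ on
hyperbolic three-space, and the value of $\Delta W(0)$ expresses that such
transforms are eigenfunctions of the Laplacian \cite{Hel84}. Up to rotations
and scalar factors, the vectors $f_y$ arise from $f$ by exponentiating the
self-adjoint spin operators. Zhang points out that such exponentials explain a
cancellation in his computation \cite[Remark~3.2]{Zha26}, and
\eqref{eq:subst} evaluates their effect in closed form. The last step of
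Lemma~\ref{lem:center} is the standard proof of Chebyshev's integral
inequality. For $p=2$, that lemma says that the expected spin vector of a
non-coherent state is shorter than $j$. This is the uncertainty principle of
\cite{DF77} on which Zhang's proof ends. The monotonicity of circular means
extends it to every $p>0$, and $p$-norms can then be compared without passing
through the Hilbert space norm.

The brevity of the argument depends on the homogeneity of $\abs f^p$. We do not
recover the bounds for arbitrary convex functions of the density in
\cite{LS14,Fra23,KNOT22}, and we do not treat the other groups covered by
\cite{Zha26}. For the norm and entropy bounds of a single spin, however, one
substitution and the second derivative test in three variables do the work
previously done by rearrangement, isoperimetry, majorization or Casimir
identities.

\begin{thebibliography}{KNOT22}

\bibitem[Bod04]{Bod04}
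B.~G. Bodmann, \emph{A lower bound for the Wehrl entropy of quantum spin with
sharp high-spin asymptotics}, Commun. Math. Phys. \textbf{250} (2004),
287--300; arXiv:math-ph/0307061.

\bibitem[Car91]{Car91}
E.~A. Carlen, \emph{Some integral identities and inequalities for entire
functions and their application to the coherent state transform}, J. Funct.
Anal. \textbf{97} (1991), 231--249.

\bibitem[DF77]{DF77}
R.~Delbourgo and J.~R. Fox, \emph{Maximum weight vectors possess minimal
uncertainty}, J. Phys. A \textbf{10} (1977), L233--L235.

\bibitem[Dur70]{Dur70}
P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem[Fra23]{Fra23}
R.~L. Frank, \emph{Sharp inequalities for coherent states and their
optimizers}, Adv. Nonlinear Stud. \textbf{23} (2023); arXiv:2210.14798.

\bibitem[FL12]{FL12}
R.~L. Frank and E.~H. Lieb, \emph{Sharp constants in several inequalities on
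the Heisenberg group}, Ann. of Math. \textbf{176} (2012), 349--381.

\bibitem[Hel84]{Hel84}
S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, Orlando,
1984.

\bibitem[Kul22]{Kul22}
A.~Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom.
Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem[KNOT22]{KNOT22}
A.~Kulikov, F.~Nicola, J.~Ortega-Cerd\`a and P.~Tilli, \emph{A monotonicity
theorem for subharmonic functions on manifolds}, arXiv:2212.14008.

\bibitem[Lie78]{Lie78}
E.~H. Lieb, \emph{Proof of an entropy conjecture of Wehrl}, Commun. Math.
Phys. \textbf{62} (1978), 35--41.

\bibitem[LS14]{LS14}
E.~H. Lieb and J.~P. Solovej, \emph{Proof of an entropy conjecture for Bloch
coherent spin states and its generalizations}, Acta Math. \textbf{212} (2014),
379--398.

\bibitem[NT22]{NT22}
F.~Nicola and P.~Tilli, \emph{The Faber--Krahn inequality for the short-time
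Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem[Sch99]{Sch99}
P.~Schupp, \emph{On Lieb's conjecture for the Wehrl entropy of Bloch coherent
states}, Commun. Math. Phys. \textbf{207} (1999), 481--493.

\bibitem[Weh79]{Weh79}
A.~Wehrl, \emph{On the relation between classical and quantum-mechanical
entropy}, Rep. Math. Phys. \textbf{16} (1979), 353--358.

\bibitem[Zha26]{Zha26}
H.~Zhang, \emph{Wehrl-type entropy problem for compact connected semisimple Lie
groups}, arXiv:2609.18919.

\end{thebibliography}

\end{document}
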